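# Elliptic Ruijsenaars operators from instanton counting in the general Ω-background

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grekov showed that, when both Ω-background parameters vanish, the θ-transform of the $qq$-character of gauge theory with adjoint matter is the characteristic polynomial of the elliptic Ruijsenaars–Schneider Lax matrix. We extend this identity to arbitrary $\epsilon_1,\epsilon_2$, as an exact product formula for crossed instantons. We also prove explicit closed difference equations for the affine Laumon partition function at arbitrary $\epsilon_1,\epsilon_2$, and we prove Shiraishi's bispectral and Poincaré duality conjectures.

## 1. Results

### 1.1 What was known

Grekov [G] proved a product formula for the θ-transform of the orbifold $qq$-characters at $\epsilon_1=0$. At $\epsilon_1=\epsilon_2=0$ he deduced the elliptic Lax matrices, and he identified their characteristic polynomials with the θ-transform of the scalar $qq$-character. He asked for an extension to $\epsilon_1\epsilon_2\ne0$. The best further results I know are these.

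* Zenkevich [Z] proved a fully noncommutative version of the Jacobi identity of [GN].
* Koroteev [K, Theorems 3.8 and 3.14] treated the limit $\epsilon_2\to0$ with $\epsilon_1$ arbitrary. There the normalized affine Laumon series diagonalizes the quantum elliptic Ruijsenaars operators, with Wilson loops as eigenvalues, as conjectured in [BKK, S]. He also treats elliptic cohomology in this limit.
* For $\epsilon_1\epsilon_2\neq0$, closed equations for this series were known in the cohomological limit [Ne] and in the Toda limit [DK]. Shiraishi conjectured two dualities for the full K-theoretic series [S, Conjecture 1.5].

Theorems 1–3 below take no limit in $\epsilon_1$, $\epsilon_2$ or the mass. To my knowledge they are new.

### 1.2 Notation

Fix $N\ge2$ and write $[N]=\{1,\dots,N\}$. Congruences are modulo $N$, parameters are indeterminates, and series are formal. With $q_a=e^{\beta\epsilon_a}$, put
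$$q_1=q^{-1},\qquad q_3=q/t,\qquad q_1q_2q_3q_4=1,\qquad \kappa=q_2^{-N},\qquad P_a=1-q_a.$$
Extend $x=(x_1,\dots,x_N)$ and $s=(s_1,\dots,s_N)$ by $x_{i+N}=px_i$ and $s_{i+N}=\kappa s_i$. Put $y_j=x_{j+1}/x_j$ and $\eta_j=s_{j+1}/s_j$. The operator $T_{a,i}$ multiplies all $x_j$ with $j\equiv i$ by $a$. A subset used as a subscript means a product, as in $T_{a,I}$ and $s_I$.

A *character* is an integer Laurent polynomial $A=\sum n_ww$ in $q_1,q_2,q_3,s_i,v_i,u$, and $A^*=\sum n_ww^{-1}$. The *degree* of a monomial is its exponent of $q_2$ modulo $N$. Put
$$\mathsf E(A)=\prod_{\deg w=0}(1-w)^{n_w}.$$

Let $F,F'\subset[N]$, and let $\Lambda=(\lambda^i)_{i\in F}$ and $M=(\mu^a)_{a\in F'}$ be tuples of partitions. With $w_i=q_2^is_i$, define
$$W=\sum_{i\in F}w_i,\qquad V=\sum_{i\in F}\sum_{(r,c)\in\lambda^i}w_iq_1^{c-1}q_2^{r-1},\qquad S=W-P_1P_2V,$$
$$\mathcal T=WV^*+q_1q_2VW^*-P_1P_2VV^*.$$
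Define $W',V',S',\mathcal T'$ in the same way from $M$, using $(q_3,q_4)$ in place of $(q_1,q_2)$ and $w'_a=q_2^aq_3q_4/(uv_a)$ in place of $w_i$. The standard tangent formula [NY] is
$$\mathcal T=\sum_{i,j}\frac{w_j}{w_i}\Big(\sum_{(r,c)\in\lambda^i}q_1^{\lambda^j_r-c+1}q_2^{\,r-(\lambda^i)'_c}+\sum_{(r,c)\in\lambda^j}q_1^{\,c-\lambda^i_r}q_2^{(\lambda^j)'_c-r+1}\Big).\tag{1}$$
Let $d_j$ and $d'_j$ count the boxes of degree $j$ in $V$ and $V'$. The weights are
$$\mathsf w(\Lambda)=y^d\prod_{i\in F}q_3^{-d_{i-1}}\,\mathsf E(-P_3\mathcal T),\qquad \mathsf w'(M)=y^{d'}\prod_{a\in F'}q_1^{-d'_{a-1}}\,\mathsf E(-P_1\mathcal T').$$
Neither depends on $u$. For $F=F'=[N]$ put
$$f=\sum_\Lambda\mathsf w(\Lambda),\qquad f'=\sum_M\mathsf w'(M),\qquad \mathcal X(u)=\sum_{\Lambda,M}\mathsf w(\Lambda)\mathsf w'(M)\,\mathsf E(q_3q_4SS'^*).$$

The series $f$ is the K-theoretic affine Laumon partition function with adjoint matter. By (1) it is Shiraishi's non-stationary Ruijsenaars function, in the normalization $f_{N,\infty}(x,p|s,\kappa|q,t)$ of [LNS, §3.1]. The series $f'$ is its analogue for the transverse plane. The crossed instanton sum $\mathcal X$ is the unnormalized expectation of the $qq$-character with one framing of each colour.

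### 1.3 The main theorem

Let $\Delta=\prod_{i\in[N]}\prod_{k>i}(1-x_k/x_i)$ and $A_I=T_{t,I}\Delta/\Delta$.

**Theorem 1.** *For arbitrary $\epsilon_1,\epsilon_2$,*
$$\Delta\cdot\mathcal X(u)=\prod_{i=1}^N\big(1-us_iv_i\;T_{t,i}\otimes T_{q,i}\otimes T_{t/q,i}\big)\;(\Delta\otimes f\otimes f'),$$
*where the three factors are multiplied after the shifts. Equivalently,*
$$\mathcal X(u)=\sum_{I\subset[N]}(-u)^{|I|}s_Iv_I\,A_I\,(T_{q,I}f)\,(T_{t/q,I}f').\tag{2}$$

To put this in Lax form, let $\theta(z)=\theta(z;p)=(z;p)_\infty(p/z;p)_\infty$. Then
$$A_I=t^{\binom{|I|}2}\prod_{i\in I}t^{i-N}\prod_{i\in I,\ j\in[N]\setminus I}\frac{\theta(tx_i/x_j)}{\theta(x_i/x_j)}$$
is the coefficient of the elliptic Ruijsenaars operator. Ruijsenaars' Lax matrix, with exponentiated momenta $\varpi_i$, is
$$L_{ij}(z)=t^{i-N}\frac{\theta(t)\,\theta(tzx_i/x_j)}{\theta(z)\,\theta(tx_i/x_j)}\prod_{k\in[N]\setminus i}\frac{\theta(tx_i/x_k)}{\theta(x_i/x_k)}\ \varpi_i.$$
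Frobenius' determinant formula gives $\theta(z)\det(1-uL)=\sum_I(-u)^{|I|}\theta(t^{|I|}z)A_I\varpi_I$; see [R]. By the Jacobi triple product, (2) is therefore equivalent to
$$\sum_{n\in\mathbb Z}(-z)^np^{\binom n2}\mathcal X(t^nu)=(p;p)_\infty\,\theta(z)\,{:}\det(1-uL(z)){:}\;(f\otimes f').\tag{3}$$
Here $\varpi_i=s_iv_i\,T_{q,i}\otimes T_{t/q,i}$ is ordered to the right. This is Grekov's spectral curve identity with both parameters restored. Section 4 recovers the stationary and classical cases from it.

### 1.4 Closed equations and dualities

Put
$$H(\zeta)=\sum_{n\ge0}\frac{(t;q)_n}{(q;q)_n}\Big(\frac{q\zeta}t\Big)^n,\qquad g(\zeta)=\frac{(1-t\zeta)(1-q\zeta/t)}{(1-\zeta)(1-q\zeta)}.$$
These satisfy
$$\frac{H(q\zeta)}{H(\zeta)}=\frac{1-q\zeta/t}{1-q\zeta},\qquad g(1/\zeta)=g(\zeta/q),\qquad g(0)=g(\infty)=1.\tag{4}$$
Shiraishi's normalized series is
$$\varphi(x,p|s,\kappa)=f\Big/\prod_{i\in[N]}\prod_{k>i}H(x_k/x_i)\ \in\ \mathcal R=\mathbb Q(q,t)[[y,\eta]].$$

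A *Maya set* is a set $K\subset\mathbb Z$ that is bounded below and contains all large integers. Define
$$n_j(K)=\#\{k\in K:k\le j,\ k\equiv j\},\qquad s^{-K}=\prod_{k\in K,\,k\le0}s_k^{-1}\prod_{k\notin K,\,k>0}s_k,$$
$$\nu_j(K)=\#\{k\in K:k\le0,\ k\equiv j\}-\#\{k\notin K:k>0,\ k\equiv j\}.$$
The *charge* of $K$ is $|\nu|=\nu_1+\dots+\nu_N$. An *inversion* is a pair $i<j$ with $i\in K$ and $j\notin K$; there are finitely many. For a sequence $z$, put
$$\pi_K(z)=\prod_{\text{inversions }(i,j)}g(z_j/z_i).$$

**Theorem 2.** *Let $X^K_j=x_jq^{\,n_j(K)-\nu_j(K)}$. Then*
$$\sum_{K}(-u)^{|\nu(K)|}s^{-K}\pi_K(X^K)\;\varphi(q^{-\nu(K)}x,p|s,\kappa)=\prod_{i=1}^N\theta(s_i/u;\kappa)\;\varphi(x,qp|s,\kappa),\tag{5}$$
*where the sum is over all Maya sets. Moreover, $\varphi$ is the only solution in $\mathcal R$ that equals $1$ at $y=0$.*

In each charge, the $\eta$-degree of $s^{-K}$ exceeds its minimum by the number of inversions. So (5) converges in each power of $u$.

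**Theorem 3** (Shiraishi's Conjecture 1.5). *We have $\varphi(x,p|s,\kappa)=\varphi(s,\kappa|x,p)$, and $\varphi$ is invariant under $t\mapsto q/t$.*

I do not treat elliptic cohomology or analytic convergence. Theorem 1 extends the Lax determinant identity of [G]; it does not deform the ordered matrix product used there to derive it.

## 2. Moving a box

The pole cancellation in this section is a form of Nekrasov's Dyson–Schwinger equations [N]. We need it with insertions, so we prove it.

For a character $A=\sum n_ww$, put $\operatorname{rk}A=\sum n_w$, $\det A=\prod w^{n_w}$ and $\psi^n(A)=\sum n_ww^n$. Let $e_n(A)$ be the corresponding elementary symmetric functions. Let $A_j$ be $q_2^{-j}$ times the degree $j$ part of $A$. An *observable* $O(A)$ is a polynomial in the $\psi^n(A_j)$, for $n\neq0$ and $j\in[N]$, with coefficients independent of $u$.

**Lemma 1.** *For any $F,F'$ and any observable $O$, every $y$-coefficient of*
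$$\sum_{\Lambda,M}\mathsf w(\Lambda)\mathsf w'(M)\,\mathsf E(q_3q_4SS'^*)\,O(S-P_1P_2V')$$
*is a Laurent polynomial in $u$.*

*Proof.* Identify boxes with their monomials. Then
$$S=\sum_{\phi\text{ addable}}\phi-\sum_{\phi\text{ removable}}q_1q_2\phi,$$
and similarly for $S'$. The addable and removable boxes of a partition lie on distinct diagonals. A monomial of $SS'^*$ determines both partitions and both diagonals, so all poles at $u\ne0$ are simple.

A pole occurs at $\phi=\phi'$, where $\phi,\phi'$ have the same degree $j$, and one of them is removable and the other addable. Hence the poles come in pairs, belonging to $(\Lambda+\phi,M)$ and $(\Lambda,M+\phi')$. Both terms have the singular factor $(1-\phi/\phi')^{-1}$. At $\phi=\phi'$ they have the same $V+V'$, hence the same power of $y$ and the same value of $O$.

Put $\Xi=-P_3\mathcal T-P_1\mathcal T'+q_3q_4SS'^*$. Adding $\phi$ changes $\mathcal T$ by $S/\phi+q_1q_2\phi S^*-P_1P_2$, and similarly for $\mathcal T'$. Expanding at $\phi=\phi'$ gives
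$$\Xi(\Lambda+\phi,M)-\Xi(\Lambda,M+\phi')=C-C^*+P_1P_3(q_4-q_2),\qquad C=\frac{P_1S'}{\phi'}-\frac{q_4P_3S}{\phi}.$$
The last term has no degree $0$ part.

The monomial $1$ occurs in $C$ exactly once, in $S'/\phi'$. Its only other possible source is a term $q_1q_2\phi$ of $S$, which would lie on the same diagonal as $\phi$. Also $\operatorname{rk}C_0=0$ and $\det C_0=q_1^{-[j+1\in F']}q_3^{[j+1\in F]}$, where brackets denote indicators. Since $(1-w)/(1-w^{-1})=-w$, we get
$$\mathsf E(C-C^*)=-q_1^{-[j+1\in F']}q_3^{[j+1\in F]}.$$
The monomial prefactors in $\mathsf w$ and $\mathsf w'$ cancel these powers. So the two residues are opposite. ∎

Write $uG_j=(q_3q_4S'^*)_{-j}$ and $B=\sum_{j\in[N]}S_jG_j$. Then $B$ is independent of $u$, and
$$\mathsf E(q_3q_4SS'^*)=\mathsf E(uB)=(-u)^{\operatorname{rk}B}\det B\cdot\mathsf E(u^{-1}B^*).$$
The definitions give $\operatorname{rk}S_j=[j\in F]$, $\operatorname{rk}G_j=[j\in F']$, and
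$$\det S_j=s_j^{[j\in F]}q_1^{d_j-d_{j-1}},\quad \det G_j=v_j^{[j\in F']}q_3^{d'_j-d'_{j-1}},\quad \det B=\prod_{j\in F'}\det S_j\prod_{j\in F}\det G_j.\tag{6}$$
These powers of $q_1$ and $q_3$ are the eigenvalues of $T_{q,j}$ on $y^d$ and of $T_{t/q,j}$ on $y^{d'}$.

## 3. Proof of Theorem 1

Put $\tau_i=s_iT_{q,i}$ and $\langle O\rangle=\sum_\Lambda\mathsf w(\Lambda)O(S)$, with $F=[N]$. Write $Z_b$ and $Z'_a$ for the sums of the weights when $F=\{b\}$ and $F'=\{a\}$, respectively.

Let $\mathcal P_k^\pm$ be the space of homogeneous polynomials of weight $k$ over $\mathbb Q(q_1,q_2,q_3)$ in the variables $\psi^{\pm n}(S_j)$, $n\geq1$. Here $\psi^{\pm n}$ has weight $n$.

**Lemma 2.** *If $O\in\mathcal P_k^\pm$, then*
$$\langle O\rangle=\sum_{\nu\in\mathbb Z_{\ge0}^N,\ |\nu|=k}c_\nu\,\tau^{\pm\nu}f,$$
*with coefficients $c_\nu\in\mathbb Q(q_1,q_2,q_3)[[y]]$ independent of $s$.*

*Proof.* Apply Lemma 1 with $F'=\{a\}$, $v_a=1$ and $O\in\mathcal P_m^+$. For $n\ge1$, compare the coefficients of $u^n$ in the expansions at $0$ and at $\infty$. Since $V'$ is proportional to $u^{-1}$, (6) gives
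$$\sum_\mu\mathsf w'(\mu)\langle O_\mu\rangle=-\delta_{n1}Z'_a\,\tau_a\langle O\rangle.\tag{7}$$
Here $O_\mu\in\mathcal P^+_{m+n}$ is the coefficient of $u^n$ in $\mathsf E(uB)\,O(S-P_1P_2V')$, expanded at $0$. In particular $O_\varnothing=(-1)^ne_n(S_a)O$.

The monomials of weight $k$ in the $e_n(S_a)$ form a basis of $\mathcal P^+_k$. For $k>0$, write each as $e_n(S_a)O$ and take the corresponding equation (7). This gives a square linear system for their expectations. At $y=0$ its matrix is diagonal with entries $\pm1$, so it is invertible. Induction on $k$ proves the claim for $\mathcal P^+_k$.

For $O\in\mathcal P^-_m$, compare the coefficients of $u^{1-n}$ instead. This gives
$$\sum_\mu\mathsf w'(\mu)\,\tau_a\langle O^-_\mu\rangle=-\delta_{n1}Z'_a\langle O\rangle,$$
with $O^-_\mu\in\mathcal P^-_{m+n}$ and $O^-_\varnothing=(-1)^ne_n(S_a^*)O$. Apply $\tau_a^{-1}$ and argue as before. ∎

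The next proof is a rigidity argument of the kind used in [O].

**Lemma 3.** *The ratio $Z_b/\prod_{k>b}H(x_k/x_b)$ depends on $y$ only through $p$.*

*Proof.* Apply Lemma 1 with $F=\{b\}$, $F'=\{a\}$, $a\ne b$ and $O=1$. The sum is finite at $u=0$ and $u=\infty$, so it is constant in $u$. By (6),
$$\frac{T_{q,a}Z_b}{Z_b}=\frac{Z'_a}{T_{t/q,b}Z'_a}.$$
Regard a $y$-coefficient of this series as a function of $q_2$. The nonzero poles of the left side are algebraic over $\mathbb Q(q_1)$. By (1), those of the right side satisfy $q_3^iq_4^j=1$ with $i\neq j$, so they are transcendental over $\mathbb Q(q_1)$. Hence there are no nonzero poles. The left side is finite at $q_2=0,\infty$, so it is independent of $q_2$.

Every monomial $y^d$ that is not a power of $p$ is moved by some $T_{q,a}$ with $a\neq b$. Its coefficient in $\log Z_b$ can therefore be computed at $q_2=\infty$.

In that limit the second sum in (1) contributes $q_3^{d_{b-1}}$, which cancels the prefactor. In the first sum only the last box of each column contributes. So the weight of $\lambda$ tends to
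$$\prod_{r\ge1}\Big(\frac{x_{b+r}}{x_b}\Big)^{\lambda_r-\lambda_{r+1}}\ \prod_{k=1}^{\lambda_r-\lambda_{r+1}}\frac{1-q_3q_1^k}{1-q_1^k}.$$
The sum over $\lambda$ is $\prod_{k>b}H(x_k/x_b)$. ∎

*Proof of Theorem 1.* By Lemma 1, $\mathcal X$ is a polynomial of degree $N$ in $u$. By (6), $\det B=\prod_js_jv_j$. Also $s_1\cdots s_N=\tau_1\cdots\tau_N$ on series in $y$.

Lemma 2 now expresses the coefficient of $u^r$ in two ways, each as an operator with $s$-independent coefficients applied to $f$. The expansion at $0$ uses only $\tau^\nu$ with $|\nu|=r$ and all $\nu_i\ge0$. The expansion at $\infty$ uses only $\tau^\nu$ with $|\nu|=r$ and all $\nu_i\le1$.

Such an expression is unique. Indeed, if $\sum c_\nu\tau^\nu f=0$, the lowest $y$-order gives a linear relation among the distinct monomials $s^\nu$. Hence
$$\mathcal X(u)=\sum_{I\subset[N]}(-u)^{|I|}c_I\,s_I\,T_{q,I}f,\tag{8}$$
with $c_I$ independent of $s$.

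Fix $I$. Put $s_i=\zeta^{k_i}$, where the $k_i$ are distinct integers, positive for $i\in I$ and negative otherwise, and let $\zeta\to\infty$.

Let $d^{(i)}$ count the boxes of $\lambda^i$ by degree. For $i\ne j$, the character $\mathcal T$ has $d^{(i)}_j+d^{(j)}_{i-1}$ weights of degree $0$ proportional to $s_j/s_i$. In the limit each contributes $q_3$ if $k_j>k_i$, and $1$ otherwise. Thus the weights factorize, and
$$f\longrightarrow Z:=\prod_bT_{t/q,\{j:\,k_j>k_b\}}Z_b.$$

In $\mathsf E(uB)$, the part coming from the $\lambda^i$ with $i\notin I$ tends to $1$. By (6) with $F=I$, the remaining part is asymptotic to $(-u)^{|I|}s_I\prod_{j\in I}\det G_j$. So (8), divided by $(-u)^{|I|}s_I$, tends to
$$Z\cdot v_I\,T_{t/q,I}f'=c_I\,T_{q,I}Z.$$

It remains to compute $Z/T_{q,I}Z$ from Lemma 3 and (4). Consider a pair $b<k$, put $\xi=x_k/x_b$, and read membership in $I$ modulo $N$.

* If $b\in I$ and $k\notin I$, the pair contributes $H(\xi)/H(\xi/q)=(1-\xi/t)/(1-\xi)$.
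* If $b\notin I$ and $k\in I$, it contributes $H(t\xi/q)/H(t\xi)=(1-t\xi)/(1-\xi)$.

All other pairs contribute $1$. Hence $Z/T_{q,I}Z=A_I$, which proves (2). ∎

## 4. Earlier results as limits

This section shows that Theorem 1 contains the known stationary and classical identities. It is not used later.

Call the terms of a series in $y$ that are powers of $p$ its *$p$-part*. Let $\alpha$ be the $p$-part of $f$.

**Corollary** (compare [K]). *At $\kappa=1$, the series $\Psi=f/\alpha$ and $Y(u)=\langle\prod_j\mathsf E(uS_j)\rangle/f$ are regular, and $Y$ depends on $y$ only through $p$. There,*
$$\sum_I(-u)^{|I|}s_IA_IT_{q,I}\Psi=(p;p)_\infty\,\chi(u)\,\Psi,$$
*where, with $u_\square=uq_3^{1-c}t^{1-r}$ for $\square=(r,c)$,*
$$\chi(u)=Y(u)\sum_\mu p^{|\mu|}\prod_{\square\in\mu}\frac{Y(u_\square/q_3)\,Y(u_\square/t)}{Y(u_\square)\,Y(u_\square/q)}.$$

*Proof.* Let $R$ be the local ring of $\mathbb Q(q,t,s)[q_2]$ at $\hbar=1-q_2$. Let $\mathcal P=R[\psi^n(S_j):n\ge1]$ and $\omega_k=\sum_{j\in[N]}\psi^k(S_j)$. Modulo $\hbar$, the observable $\omega_k$ equals $\sum s_i^k$ at every $\Lambda$, and it is unchanged by $S\mapsto S-P_1P_2V'$.

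Suppose that $\Phi:\mathcal P\to\operatorname{Frac}(R)[[y]]$ has the following properties:

* each coefficient $\Phi_d$ is a finite linear combination of evaluations at tuples $\Lambda$;
* $\Phi$ satisfies (7) modulo $R[[y]]$;
* the $p$-part of $\Phi(1)$ lies in $R[[p]]$.

We claim that $\Phi(\mathcal P)\subset R[[y]]$. Induct on $|d|$, and put $\xi_a=s_aq^{d_{a-1}-d_a}$. By (7), $\Phi_d$ maps the ideal generated by all $e_n(S_a)-\delta_{n1}\xi_a$ into $R$. So $\Phi_d(O)\equiv O|_{S_a=\xi_a}\,\Phi_d(1)$ modulo $R$.

This suffices if $y^d$ is a power of $p$. Otherwise take $O=\prod_\Lambda(\omega_1-\omega_1(\Lambda))$, over the tuples occurring in $\Phi_d$. Then $\Phi_d(O)=0$ and $O|_{S_a=\xi_a}$ is a unit. Hence $\Phi_d(1)\in R$, which proves the claim.

Apply the claim first to $\langle O\rangle/\alpha$. Then apply it to $\hbar^{-1}\langle(\omega_k-\gamma_k)O\rangle/\alpha$, where $\gamma_k$ is the $p$-part of $\langle\omega_k\rangle/\alpha$. It follows that all normalized expectations are regular, and that at $q_2=1$ each insertion $\omega_k$ can be replaced by $\gamma_k$. In particular $Y(u)=\exp(-\sum\gamma_ku^k/k)$.

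Now put $v_a=1$ in (2), divide by $\alpha$, and let $q_2\to1$. By (1), no denominator of $\mathsf w'(M)$ vanishes.

Suppose $\mu^{a+1}\not\subset\mu^a$ for some $a$ modulo $N$. Take the largest $r$ with $\mu^{a+1}_r>\mu^a_r$, and put $c=\mu^a_r+1$. This box gives the degree $0$ weight $q_3q_4w'_{a+1}/w'_a$, which makes $\mathsf w'(M)$ vanish. So only tuples with all $\mu^a=\mu$ remain.

For these tuples the degree $0$ weights form $N|\mu|$ pairs $(w,1/(q_1w))$, and each pair contributes $q_1$. Hence $\mathsf w'(M)=p^{|\mu|}$ and $f'=1/(p;p)_\infty$. Each $G_j$ becomes $1-(1-q_3^{-1})(1-t^{-1})\sum_\square u_\square/u$. Therefore $\mathcal X/\alpha\to\chi\Psi$. ∎

**Classical limit.** Write $\log\Psi=\sum\ell_dy^d$. The series $\sum_is_iA_{\{i\}}T_{q,i}\Psi/\Psi$ depends only on $p$. By induction on $|d|$, $(q-1)\ell_d$ is therefore regular at $q=1$ whenever $y^d$ is not a power of $p$. Let $\mathcal S$ be the limit of the sum of these terms $(q-1)\ell_dy^d$. Then $s_IT_{q,I}\Psi/\Psi\to\varpi_I$, with commuting momenta $\varpi_i=s_i\exp(x_i\partial_i\mathcal S)$. Thus (3) becomes
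$$\sum_n(-z)^np^{\binom n2}\chi(t^nu)=\theta(z)\det(1-uL(z)).$$
This is the identity of [G, §4.6], up to the normalization of $z$ and $L$.

**Cohomological limit.** Put $s_i=e^{\beta a_i}$ and $uv_i=e^{-\beta b_i}$. Divide Theorem 1 by $\beta^N$ and let $\beta\to0$ termwise. Each of the $N$ factors becomes a first-order differential operator. This gives the Calogero–Moser version, again for arbitrary $\epsilon_1,\epsilon_2$.

## 5. Proof of Theorem 2

We write $f$ as a trace and move operators around it. The method is in the spirit of the trace construction of affine Macdonald functions in [EK].

### 5.1 Finite Macdonald functions

For $z=(z_i)_{i\le n}$ and $z'_i=q^{-m_i}z_i$, with $i<n$ and $m_i\ge0$, put
$$b(z,z')=\prod_{i<j\le n}\frac{(tz_j/z_i;q)_{m_i}}{(qz_j/z_i;q)_{m_i}}\prod_{i\le j<n}\frac{(qz'_j/(tz_i);q)_{m_i}}{(z'_j/z_i;q)_{m_i}}.$$
For finitely many independent variables, define $f_1=1$ and
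$$f_n(x|z)=\sum_m b(z,z')\prod_{i<n}(x_n/x_i)^{m_i}f_{n-1}(x|z'),\qquad \varphi_n=f_n\Big/\prod_{i<j}H(x_j/x_i).$$

We use two theorems of Noumi and Shiraishi [NS]. The first is that $\varphi_n(x|z)=\varphi_n(z|x)$. The second is that $f_n$ is the asymptotically free joint eigenfunction of the Macdonald operators. After conjugation using (4), the second reads
$$\sum_{K\subset[n],\ |K|=r}\pi_K(x)\,z_K^{-1}T_{q,K}^{-1}\varphi_n=e_r(1/z)\,\varphi_n.\tag{9}$$
For finite $K$, inversions are taken within the ambient index set. Exchanging $x$ and $z$ in (9) gives the Pieri rule.

### 5.2 Semi-infinite rows

A *row of level $n$* is a sequence $z=(s_iq^{-\ell_i})_{i\le n}$ in which only finitely many of the integers $\ell_i=\ell_i(z)$ are nonzero. Put $\|z\|=\sum\ell_i$. Let $\sigma z$ be the row of level $n-N$ with $\ell_i(\sigma z)=\ell_{i+N}(z)$.

All matrices below are supported on pairs $(z,z')$ with $\ell_i(z')\ge\ell_i(z)$ wherever both are defined. From level $n$ to level $n-1$, put
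$$Q_n(z,z')=x_n^{\|z'\|-\|z\|}\,b(z,z').$$
Within one level, let $E_r$ be the diagonal matrix with entries $e_r(1/z)$. Let $\Pi_r$ have the entries $\Pi_r(z,q^{-K}z)=\pi_K(z)$ for $|K|=r$, where $q^{-K}$ divides each $z_k$ with $k\in K$ by $q$.

For a series $a(\xi)=1+\sum a_k\xi^k$, expand $\prod_ia(1/x_i)$ in the $e_r(1/x)$ and substitute $\Pi_r$ for $e_r$. Call the result $\Gamma[a]$. Give $a_k$ weight $k$; the weight $k$ part of $\Gamma[a]$ raises $\|z\|$ by $k$. Finally put
$$\widetilde Q_n(x_n)=Q_n\,\Gamma[1/H(x_n\xi)],\qquad M_r[h]=\Gamma[a]\,E_r\,\Gamma[1/a],\quad\text{where } \frac{a(q\xi)}{a(\xi)}=h(\xi).$$

**Lemma 4.** *The $\Pi_r$ commute, and*
$$\Gamma[a]\,Q_n=a(1/x_n)\,Q_n\,\Gamma[a],\tag{10}$$
$$M_r[h]\,\widetilde Q_n(x_n)=\widetilde Q_n(x_n)\,M_r[h(\xi)g(x_n\xi)]+\frac{h(1/x_n)}{s_n}\,\widetilde Q_n(x_n/q)\,M_{r-1}[h].\tag{11}$$

*Proof.* First restrict all indices to $i>-L$. Treat the $x_i$ and the coefficients of $a$ and $h$ as independent variables.

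Let $\Phi_n$ be the column vector with entries $\prod_ix_i^{-\ell_i(z)}\varphi_n(x|z)$. These entries are linearly independent, because their leading monomials are distinct. The Pieri rule gives $\Gamma[a]\Phi_n=\prod_ia(1/x_i)\,\Phi_n$. The recursion for $f_n$ then gives $\Phi_n=\widetilde Q_n\Phi_{n-1}$. Commutativity and (10) follow.

By (9),
$$M_r[h]\Phi_n=\sum_{|K|=r}\pi_K(x)\prod_{k\in K}\frac{h(1/x_k)}{s_k}\;T_{q,K}^{-1}\Phi_n.$$
Substitute $\Phi_n=\widetilde Q_n\Phi_{n-1}$, and split the sum according to whether $n\notin K$ or $n\in K$. This gives (11). In each weight and each power of $x_n$, all the sums are finite.

Now fix a matrix entry and a weight, and let $L\to\infty$. Entries of $Q_n$ and $\Pi_r$ involve no index to the left of the first one that moves, so they stabilize. Entries of $E_r$ converge $\eta$-adically. ∎

For a matrix $A$ from level $n$ to level $n-N$, put
$$\operatorname{Tr}A=\sum_zp^{\|z\|}A(z,\sigma z).$$
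Since $Q_{n-N}(\sigma z,\sigma z')=p^{\|z\|-\|z'\|}Q_n(z,z')$, we have the cyclicity relation $\operatorname{Tr}(Q_nA)=\operatorname{Tr}(AQ_{n-N})$. The same holds for $\widetilde Q$.

To check convergence, let $A$ act within level $n$ and raise $\|z\|$ by $k$. A term of $\operatorname{Tr}(AQ_n\cdots Q_{n-N+1})$ is a chain of rows $z,z^{(n)},\dots,z^{(n-N)}=\sigma z$. The support condition gives $\ell_i(z)\le\ell_{i+N}(z)$. So all exponents $\ell_i$ are nonnegative, and only finitely many chains have given norms. The chain carries the monomial
$$x_n^{-k}\prod_{j=n-N}^{n-1}y_j^{\|z^{(j)}\|}.\tag{12}$$
The same applies with $\widetilde Q$ in place of $Q$.

By [LNS, §3.1], $f$ is the sum of $\prod_{n=1}^Nb(z^{(n)},z^{(n-1)})\,y_n^{\|z^{(n)}\|}$ over chains with $z^{(0)}=\sigma z^{(N)}$. In their notation $\ell_i(z^{(n)})=\sum_{k>n}\theta_{ik}$, and their periodic product is regrouped by the second index. Thus
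$$f=\operatorname{Tr}(Q_N\cdots Q_1).$$

Use (10) and cyclicity to move $\Gamma[a]$ down to level $m$, and let $m\to-\infty$. By (12), the parts of positive weight disappear in the limit. Hence
$$\operatorname{Tr}(\Gamma[a]\,Q_n\cdots Q_{n-N+1})=f\prod_{j\le n}a(1/x_j).\tag{13}$$
In $\widetilde Q_N\cdots\widetilde Q_1$, move all the factors $\Gamma$ to level $0$ and apply (13). This gives
$$\operatorname{Tr}(\widetilde Q_N\cdots\widetilde Q_1)=f\Big/\prod_{n\in[N]}\prod_{j<n}H(x_n/x_j)=\varphi.\tag{14}$$

### 5.3 The equation

Insert $E_r=M_r[1]$ into (14), and move it down using (11) and cyclicity. Let $K$ be the set of levels at which the second term of (11) is chosen. Each such choice divides one residue class of the $x_j$ by $q$ in the remaining trace, while leaving $h$ unchanged. So the variable met at level $j$ is
$$\hat x_j=x_j\,q^{-\#\{k\in K:\ k>j,\ k\equiv j\}}.$$

At level $m$, the coefficient of $\xi^k$ in $h$ lies in $x_{m+1}^k\mathcal R$, so the traces converge by (12). The terms with fewer than $r$ choices made lie in $s_N^{1-r}s_m^{-1}\mathcal R$, and they vanish as $m\to-\infty$. Since $M_0[h]=1$, we obtain
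$$\operatorname{Tr}(E_r\widetilde Q_N\cdots\widetilde Q_1)=\sum_{K\subset\mathbb Z_{\le N},\ |K|=r}\pi_K(\hat x)\,s_K^{-1}\,T_{q,K}^{-1}\varphi.\tag{15}$$

Put $r=LN+c$, multiply (15) by $s_Ns_{N-1}\cdots s_{N-r+1}$, and let $L\to\infty$. In bounded $\eta$-degree, only sets $K$ with boundedly many inversions matter. Identify such a set with the Maya set
$$K'=(K+(L-1)N)\cup\mathbb Z_{>LN},\tag{16}$$
which has charge $c$.

The set $K$ has $L+\nu_i(K')$ elements in the class of $i$. Hence $T_{q,K}^{-1}$ acts as $x\mapsto q^{-\nu(K')}x$. Also, after the index shift, $\hat x$ is proportional to $X^{K'}$.

On the left of (15), fix $z$ and write $e_r(1/z)=\sum_Kz_K^{-1}$. For large $L$, each relevant $K$ contains the support of $\ell(z)$. So $z_K^{-1}=q^{\|z\|}s_K^{-1}$, and the factor $q^{\|z\|}$ replaces $p$ by $qp$ in the trace.

Put $\vartheta_c(s)=\sum_{|\nu(K)|=c}s^{-K}$. We have proved
$$\sum_{|\nu(K)|=c}s^{-K}\pi_K(X^K)\,\varphi(q^{-\nu}x,p|s,\kappa)=\vartheta_c(s)\,\varphi(x,qp|s,\kappa).\tag{17}$$
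This is (5), because
$$\sum_c(-u)^c\vartheta_c(s)=\prod_{k\le0}(1-u/s_k)\prod_{k>0}(1-s_k/u).$$

For uniqueness, consider the lowest $\eta$-order of a difference of two solutions. In charge $-j$, with $0\le j<N$, only $K=\mathbb Z_{>j}$ contributes to that order. These $N$ equations make it invariant under each scaling $y_i\mapsto qy_i$. So it is independent of $y$, and it vanishes by the normalization. ∎

## 6. Proof of Theorem 3

The function $g$ is invariant under $t\mapsto q/t$. By the uniqueness in Theorem 2, so is $\varphi$.

It remains to prove that $\varphi$ equals $\varphi^\vee(x,p|s,\kappa):=\varphi(s,\kappa|x,p)$.

### Step 1. A Pieri rule

Put $Z^K_j=s_jq^{-n_{j-N}(K)}$. We claim that
$$\sum_{|\nu(K)|=c}x^{-K}\pi_K(Z^K)\,\varphi(x,p|q^{-\nu}s,\kappa/q)=\vartheta_c(x)\,\varphi(x,p|s,\kappa).\tag{18}$$
This relation has the shape of the blow-up equations of [NY].

By (13),
$$\operatorname{Tr}(\Pi_rQ_N\cdots Q_1)=e_r(1/x_j:j\le N)\,f.$$
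A chain in this trace is freely determined by two data: the set $K$ moved by $\Pi_r$, and the finitely supported steps $m$ of the matrices $Q_n$. Its exponents $\ell_i$ are the sums of those of the chains $(K,0)$ and $(\varnothing,m)$. The chain $(K,0)$ has
$$z_j=s_jq^{-n_{j-N}(K)},\qquad z^{(n)}_j=s_jq^{-n_j(K)},$$
and it carries the monomial $x_K^{-1}$.

Put $r=LN+c$, multiply by $x_N\cdots x_{N-r+1}$, and bound the $y$-degree. Then $\pi_K$ involves only indices within a bounded distance of $N-r$. The exponents of the chain $(\varnothing,m)$, and the factors $b$, involve only indices within a bounded distance of $N$. For large $L$ these two regions are disjoint.

Use the identification (16). In the first region the factor is $\pi_{K'}(Z^{K'})$. In the second, the sequence $s_jq^{-n_j(K)}$ is proportional to the quasi-periodic sequence with data $(q^{-\nu(K')}s,\kappa/q)$. So the sum over $m$ gives $f$ at these data. Dividing by the product of the $H$'s proves (18).

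On the other hand, (17) says that $\varphi^\vee$ satisfies (18) with $Z^K$ replaced by
$$\widetilde Z^K_{i+mN}=s_i(\kappa/q)^m\,q^{\,n_{i+mN}(K)-\nu_i(K)},\qquad i\in[N].$$

### Step 2. Structure of the coefficients

Let $K_\nu=\{i+mN:i\in[N],\ m\ge-\nu_i\}$. Maya sets with given $\nu$ correspond to $N$-tuples of partitions $\Lambda$, one for each residue class, and $x^{-K}=p^{|\Lambda|}x^{-K_\nu}$. Put $a_i=\kappa^{-\nu_i}s_i$.

**(a)** *We have $\pi_{K_\nu}(Z^{K_\nu})=\pi_{K_\nu}(\widetilde Z^{K_\nu})$.*

The inversions from class $i$ to class $j$ are the pairs $\big(i+(k-\nu_i)N,\ j-(l+1+\nu_j)N\big)$ with $k,l\ge0$, subject to an upper bound on $k+l$. The argument of $g$ is $(a_j/a_i)\,\kappa^{-1-l}(\kappa/q)^{-k}$ for $Z$. For $\widetilde Z$ it is the same expression with $k$ and $l$ exchanged. This proves (a).

**(b)** *For fixed $\Lambda$, the ratio $\pi_K(Z^K)/\pi_{K_\nu}(Z^{K_\nu})$ is a rational function of $a$ and $\kappa$ that does not depend on $\nu$. The same holds for $\widetilde Z$.*

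Translate one residue class by $N$, and divide its parameter $s_i$ by $\kappa$. This lowers $\nu_i$ by one. It preserves $a$, $\Lambda$, and the values of $Z$ carried by the positions.

Fix another class. Each translated position $j$ passes exactly one position $j'$ of that class. Put $\rho_j=Z_{j'}/Z_j$.

* If $j\in K$ and $j'\notin K$, then $\pi_K$ loses the factor $g(\rho_j)$, and $\rho_{j+N}=q\rho_j$.
* If $j\notin K$ and $j'\in K$, then $\pi_K$ gains the factor $g(1/\rho_j)=g(\rho_j/q)$, and $\rho_{j+N}=\rho_j/q$.
* Otherwise no factor changes, and $\rho_{j+N}=\rho_j$.

The total change telescopes. It depends only on the limits of $\rho_j$ as $j\to\pm\infty$, and these are the same for $K$ and $K_\nu$. For $\widetilde Z$ the same argument works with $\rho_{j-N}$ in place of $\rho_{j+N}$. This proves (b).

Let $\beta_k(a;\kappa)$ and $\tilde\beta_k(a;\kappa)$ be the sums of the ratios in (b) over $|\Lambda|=k$. Taking $\nu=0$ shows that each is a finite sum of products of factors $g(q^l\kappa^ma_j/a_i)$.

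**(c)** *The functions $\beta_k$ and $\tilde\beta_k$ have the same limit when all $a_{i+1}/a_i\to0$ with $\kappa$ fixed.*

Factors from different classes tend to $1$ by (4). Consider an inversion within one class, and suppose that strictly between its ends this class has $l$ elements of $K$ and $h$ non-elements. The argument of $g$ is $\kappa^h(\kappa/q)^{l+1}$ for $Z$, and $\kappa^l(\kappa/q)^{h+1}$ for $\widetilde Z$. Transposing the partitions exchanges $l$ and $h$. This proves (c).

### Step 3. Induction

We prove by induction on $D$ that $\varphi=\varphi^\vee$ through $y$-degree $D$, and that $\beta_k=\tilde\beta_k$ for $Nk\le D$.

Let $\delta_d\in\mathbb Q(q,t)[[\eta]]$ be the coefficient of $y^d$ in $\varphi-\varphi^\vee$, where $|d|=D$. Put $\gamma=\beta_k-\tilde\beta_k$ if $y^d=p^k$, and $\gamma=0$ otherwise. Let $R_j$ be the substitution $\eta_j\mapsto\eta_j/q$, for $0\le j<N$.

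Subtract the two versions of (18) in charge $-j$, after dividing by $x^{-\mathbb Z_{>j}}$. By (a), (b) and the induction hypothesis,
$$(R_j-1)\delta_d=-\gamma^{(j)},\qquad \gamma^{(j)}=\gamma(\kappa s_1,\dots,\kappa s_j,s_{j+1},\dots,s_N;\kappa).\tag{19}$$
Since the $R_j$ commute, we get $(R_j-1)\gamma^{(0)}=(R_0-1)\gamma^{(j)}$. This is an identity of rational functions.

Expand
$$\gamma=\sum_{e\in\mathbb Z_{\geq0}^{N-1}}\gamma_e(\kappa)\prod_i(a_{i+1}/a_i)^{e_i}.$$
If $n=e_j>0$, the identity says that
$$\kappa^{-n}(1-\kappa^n)\big(1-(\kappa/q)^n\big)\,\gamma_e(\kappa)$$
is invariant under $\kappa\mapsto\kappa/q$. Being rational, it is constant. So a nonzero $\gamma_e$ has a pole at a primitive $n$-th root of unity.

The nonzero poles of all the $\gamma_e$ lie in one finite set, since they come only from the finitely many factors $g(q^l\kappa^m)$. Hence the exponents $e_j$ are bounded, and $\gamma$ is a polynomial in the ratios $a_{i+1}/a_i$. By (4) it stays finite when any one ratio tends to $\infty$, so it is independent of $a$. By (c), $\gamma=0$.

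Now (19) shows that $\delta_d$ is independent of $\eta$. At $\eta=0$ we have $\varphi^\vee=1$, because $\varphi=1$ at $y=0$. Also at $\eta=0$,
$$b(z,z')=\prod_i(q/t)^{m_i}\frac{(t;q)_{m_i}}{(q;q)_{m_i}}.$$
So there $f=\prod_{i\in[N]}\prod_{k>i}H(x_k/x_i)$, and $\varphi=1$. Hence $\delta_d=0$, which completes the induction. ∎
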